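\documentclass[12pt]{amsart}
\usepackage{amsmath}
\DeclareMathOperator{\im}{im}
\newcommand{\bd}{\partial}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\ZZ}{\mathbf{Z}}
\title{Splitting homomorphisms and sweepouts by tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 57K30; Secondary: 57K35, 57M05}
\keywords{Splitting homomorphism, Heegaard splitting, Seifert fibered space, disk complex}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\begin{abstract}
This paper gives a simpler proof of Myers's theorem that the Geometrization Conjecture for closed, orientable 3-manifolds is equivalent to a statement about splitting homomorphisms. The original proof rests on the classifications of Heegaard splittings of the 3-sphere, of lens spaces, and of Seifert fibered spaces. Here these are replaced by an Euler characteristic count and an induction, which treat all Seifert fibered spaces with finite fundamental group at once. Perelman's work is not used.
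\end{abstract}

\maketitle

\section{Introduction}

Stallings \cite{St} and Jaco \cite{Ja} translated the Poincar\'e Conjecture into group theory, and Myers \cite{My} extended their translation to Thurston's Geometrization Conjecture. Consider a closed, orientable surface $S$ of genus $g$ and two free groups $F_1$, $F_2$ of rank $g$. A \textit{splitting homomorphism} of genus $g$ is a homomorphism $\varphi=\varphi_1\times\varphi_2:\pi_1(S)\to F_1\times F_2$ both of whose coordinates are surjective. An \textit{essential factorization} is a factorization $\varphi=\theta\circ\psi$ through a free product $A*B$ in which $\im\psi$ is conjugate into neither factor. Put
\[ G_\varphi=\pi_1(S)/\ker\varphi_1\,\ker\varphi_2 . \]

As in \cite{My}, the Geometrization Conjecture is taken in the following form: a closed, orientable, prime 3-manifold is Seifert fibered, or is hyperbolic, or contains an incompressible torus. Myers first treats finite fundamental groups.

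\begin{thm}[Myers]\label{finite}
The Geometrization Conjecture holds for manifolds with finite fundamental group if and only if each splitting homomorphism of genus $g>2$ whose image has finite index in $F_1\times F_2$ admits an essential factorization.
\end{thm}

His main theorem covers the whole conjecture.

\begin{thm}[Myers]\label{main}
The Geometrization Conjecture holds if and only if each splitting homomorphism $\varphi$ of genus $g>2$ satisfies at least one of the following conditions.
\begin{itemize}
\item[(1)] $\varphi$ admits an essential factorization.
\item[(2a)] $\ZZ\oplus\ZZ$ embeds in $G_\varphi$.
\item[(2b)] $G_\varphi$ is non-trivial and torsion-free and embeds as a discrete subgroup of $SL(2,\mathbf{C})$.
\end{itemize}
\end{thm}

Both theorems follow quickly from general results on 3-manifolds once the next statement is known.

\begin{thm}\label{genus}
If a closed, orientable Seifert fibered space has finite fundamental group, then all of its Heegaard splittings of genus $g>2$ are reducible.
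\end{thm}

Myers obtains this from four classification theorems. He uses Waldhausen \cite{Wa} for $S^3$ and Bonahon and Otal \cite{BO} for lens spaces. For the remaining manifolds he uses the theorem of Moriah and Schultens \cite{MS} that irreducible splittings are vertical or horizontal, and then checks Sedgwick's irreducibility criterion \cite{Se} against the possible multiplicities of the exceptional fibers.

We prove Theorem \ref{genus} directly, using none of these four theorems. Puncture the Heegaard surface by three fibers, and sweep out the manifold by vertical tori running between two of them. If the remaining fiber is the one which meets the surface least, counted with multiplicity, then an Euler characteristic count always finds a level curve along which the punctured surface compresses. It follows that the disk graph of the punctured surface is connected. An induction on the number of punctures then shows that the splitting is not strongly irreducible.

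Following compressing level curves through a generic family of functions is the method of Rubinstein and Scharlemann \cite{RS}; the closest model for our use of it is Rieck's proof \cite{Ri} of Waldhausen's theorem. The induction adapts the analysis of honest and dishonest disks by Bachman, Derby-Talbot, and Sedgwick \cite[Section 2]{BDS}; see also Bachman \cite[Section 4]{Ba}. What appears to be new is the count in Lemma \ref{count}, with its choice of sweepout, and the observation that these methods then suffice.

The ``if'' halves of Theorems \ref{finite} and \ref{main} are now immediate from Perelman's proof of the Geometrization Conjecture \cite{Pe}, but the ``only if'' halves are not. We do not appeal to Perelman. Instead we include Myers's short deductions of the ``if'' halves from the orbifold, torus, and rigidity theorems, and we claim no improvement there.

Section 2 sets up the dictionary between algebra and topology. Section 3 proves that the disk graph is connected. Section 4 contains the proofs of Theorems \ref{genus} and \ref{finite}, and Section 5 that of Theorem \ref{main}. All 3-manifolds are smooth and connected, and corners are rounded without comment.

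\section{Background on Heegaard splittings}

Let $M=V_1\cup_S V_2$ be a Heegaard splitting of a closed, orientable 3-manifold. A properly embedded disk in $V_i$ is \textit{essential} if its boundary bounds no disk in $S$. The splitting is \textit{reducible} if there are essential disks in $V_1$ and $V_2$ with the same boundary. It is \textit{strongly irreducible} if every essential disk in $V_1$ meets every essential disk in $V_2$. A minimal genus splitting of an irreducible manifold is irreducible: otherwise the two disks form a sphere bounding a ball, and replacing the part of $S$ in that ball by a disk lowers the genus.

The inclusions $S\subset V_i$ induce a splitting homomorphism $\varphi$, and $G_\varphi\cong\pi_1(M)$ by van Kampen's theorem. The next two lemmas come from \cite{Ja} and \cite{St}. We recall their standard proofs; for the first, compare \cite{LR}.

\begin{lem}[Jaco]\label{realize}
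Up to isomorphisms of $F_1$ and $F_2$, each splitting homomorphism is induced by a Heegaard splitting.
\end{lem}

\begin{proof}
Represent $\varphi_i$ by a map from $S$ to a bouquet of $g$ circles, transverse to their midpoints. Then $\varphi_i$ factors through the fundamental group of the graph dual to the curves lying over the midpoints. That graph therefore has first Betti number at least $g$, so some $g$ of the curves have connected complement in $S$. Let $V_i$ be the handlebody bounded by $S$ in which they bound disks. Then $\varphi_i$ induces a surjection $\pi_1(V_i)\to F_i$ between free groups of rank $g$, which must be an isomorphism.
\end{proof}

\begin{lem}[Stallings--Jaco]\label{factor}
A Heegaard splitting of genus $g>1$ is reducible exactly when its splitting homomorphism $\varphi$ admits an essential factorization.
\end{lem}

\begin{proof}
By Dehn's lemma, the splitting is reducible exactly when $\ker\varphi$ contains an essential simple closed curve. Killing such a curve maps $\pi_1(S)$ onto a free product of two non-trivial groups, and $\varphi$ factors through this map.

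Conversely, given $\psi$, join complexes with fundamental groups $A$ and $B$ by an edge, and represent $\psi$ by a map transverse to the midpoint of the edge. Inessential curves over the midpoint can be removed by redefining the map on disks. Since $\im\psi$ is conjugate into neither factor, some curve remains, and it lies in $\ker\psi\subset\ker\varphi$.
\end{proof}

We quote three general results about a closed, orientable 3-manifold $M$.

\begin{lem}[Haken \cite{Ha}]\label{haken}
If $M$ has an irreducible Heegaard splitting, then $M$ is irreducible.
\end{lem}

\begin{lem}[Casson--Gordon \cite{CG}]\label{cg}
If $M$ has a Heegaard splitting which is neither reducible nor strongly irreducible, then $M$ contains a closed, two-sided incompressible surface of positive genus. In particular $\pi_1(M)$ is infinite.
\end{lem}

\begin{lem}[Birman--Hilden, Thurston]\label{two}
If $M$ is irreducible and has a Heegaard splitting of genus at most two, then the Geometrization Conjecture holds for $M$.
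\end{lem}

In the last lemma $M$ is a double branched cover of $S^3$ by \cite{BH}, so Thurston's Orbifold Theorem \cite{BP} applies. This lemma is needed only for the ``if'' halves of the theorems.

\section{Disks in the complement of three fibers}

In this section $M$ is a closed, orientable Seifert fibered space over $S^2$. We assume given three distinct fibers $f_1,f_2,f_3$, including all the exceptional ones, whose multiplicities $\alpha_i\geq1$ satisfy
\begin{equation}\label{angles}
\frac1{\alpha_1}+\frac1{\alpha_2}+\frac1{\alpha_3}\geq 1. \tag{$*$}
\end{equation}
Put $L=f_1\cup f_2\cup f_3$. Then $M-L$ is the product of a thrice punctured sphere and a circle, so it is irreducible.

Let $S\subset M$ be a closed, connected, orientable surface of genus $g>2$ which is transverse to $L$, and put $P=S-L$. A simple closed curve in $P$ is \textit{trivial} if it bounds a disk in $P$. An \textit{$L$-disk} for $S$ is an embedded disk $D\subset M-L$, transverse to $S$, such that $D\cap S=\bd D$ and this curve is non-trivial. The \textit{disk graph} $\DD(S)$ has a vertex for each isotopy class of $L$-disks, and an edge between any two classes with disjoint representatives. We begin with two routine facts.

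\begin{lem}\label{inner}
\textup{(a)} If an embedded disk $\Delta\subset M-L$ is transverse to $S$ and $\bd\Delta$ is a non-trivial curve in $P$, then some component of $\Delta\cap S$ bounds an $L$-disk.

\textup{(b)} Two $L$-disks whose boundaries are disjoint or equal lie in the same component of $\DD(S)$.
\end{lem}

\begin{proof}
(a) After passing to a subdisk, all curves of $\Delta\cap S$ other than $\bd\Delta$ are trivial. If there are any, take one which is innermost in $P$. Replace the disk it bounds in $\Delta$ by the disk it bounds in $P$, pushed off $S$. This lowers the number of curves, and we repeat.

(b) After a small isotopy the disks $D$ and $E$ are transverse and have disjoint boundaries. If they meet, take a circle of $D\cap E$ which is innermost in $D$, and replace the disk it bounds in $E$ by the one it bounds in $D$. A push-off of the result is an $L$-disk which misses $E$ and meets $D$ in fewer circles. Now use induction.
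\end{proof}

Let $w_i=|S\cap f_i|$, and number the fibers so that
\[ \alpha_3w_3\leq\alpha_1w_1 \quad\text{and}\quad \alpha_3w_3\leq\alpha_2w_2. \]
Identify the base with the unit sphere so that $f_1$ and $f_2$ lie over the poles and $f_3$ lies over a point of the equator. The height on the sphere lifts to a function $H:M\to[-1,1]$. It is a submersion on $M-L$, and for $0<|t|<1$ the level $H^{-1}(t)$ is a torus missing $L$.

Near a point of $S\cap f_i$ the projection of $S$ to the base has the form $z\mapsto z^{\alpha_i}$. Hence $H|P$ has no critical points near the punctures. The points of $S$ on $f_1$ and $f_2$ are extrema of $H|S$, and at each point on $f_3$ the zero level of $H|S$ has $2\alpha_3$ prongs.

A \textit{height function} is a function $h=H\circ\rho$, where $\rho$ is a diffeomorphism of $M$ which is the identity near $L$. A \textit{level curve} of $h$ is a circle component of a level set of $h|P$ which contains no critical point. A saddle of $h|P$ is \textit{ordinary} if its level is non-zero and contains no other critical point. Call $h$ \textit{admissible} if $h|P$ has finitely many critical points, each a center, a saddle, or a birth-death point, and at most two of the saddles are not ordinary.

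A path of height functions which is constant near $L$ can be made admissible at all times by an arbitrarily small perturbation. Indeed, since $H$ is a submersion off $L$, small compactly supported changes of $h|P$ can be produced by changing $\rho$. By Cerf's description of generic paths of functions \cite{Ce}, we may thus arrange that $h|P$ is a Morse function with distinct, non-zero critical values except at finitely many times. At each of those times just one of the following occurs: there is one birth-death point, or two critical values coincide, or one critical value is zero.

\begin{lem}\label{count}
Every admissible height function $h$ has a level curve which bounds an $L$-disk.
\end{lem}

\begin{proof}
Suppose not. Choose finitely many non-zero regular values of $h|P$ which separate from one another the numbers $-1$, $0$, $1$ and the critical values. Cut $P$ into connected \textit{pieces} along all the curves at the chosen levels. By Lemma \ref{inner}(a), a cutting curve which bounds a disk in its level torus is trivial in $P$.

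In the foliation of $S$ by level sets, a point on $f_1$ or $f_2$ has index $1$, a point on $f_3$ has index $1-\alpha_3$, and a birth-death point has index $0$. Deleting a point lowers the Euler characteristic by one. So a piece $R$ with $c$ centers, $s$ saddles, and $p$ punctures on $f_3$ has
\begin{equation}\label{piece}
\chi(R)=c-s-\alpha_3p. \tag{$**$}
\end{equation}

Suppose $R$ contains an ordinary saddle. Then $R$ is a pair of pants in a product region between two level tori, with two boundary curves on one torus and the third on the other. If the first two are essential in their torus, they are parallel, so the homology class of the third is either zero or twice a primitive class. The latter is impossible for a simple closed curve on a torus. Hence one of the three curves bounds a disk in its torus, and so is trivial in $P$.

The disks in $P$ bounded by cutting curves are pairwise nested or disjoint. Discard the pieces which lie in these disks, and enlarge each remaining piece $R$ to a surface $\widehat R$ by attaching the disks bounded by its trivial boundary curves. The surfaces $\widehat R$ still decompose $P$ along circles, and $\chi(\widehat R)\geq\chi(R)$. If $R$ contains an ordinary saddle, then at least one disk was attached, and so $\chi(\widehat R)\geq0$. The other pieces contain between them at most two saddles, and $w_3$ punctures on $f_3$. Thus \eqref{piece} gives
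\[ \chi(P)\geq-2-\alpha_3w_3. \]
Since $w_i\geq\alpha_3w_3/\alpha_i$ for each $i$, it follows from \eqref{angles} that
\[ \chi(S)=\chi(P)+w_1+w_2+w_3\geq
-2+\alpha_3w_3\Bigl(\frac1{\alpha_1}+\frac1{\alpha_2}+\frac1{\alpha_3}-1\Bigr)\geq-2. \]
This contradicts $g>2$.
\end{proof}

\begin{prop}\label{connected}
The graph $\DD(S)$ is non-empty and connected.
\end{prop}

\begin{proof}
It is non-empty by Lemma \ref{count}. Let $D_0$ and $D_1$ be $L$-disks. Any embedded disk in $M-L$ can be carried onto a small disk in a level torus of $H$ by a compactly supported isotopy of $M-L$. So there is a path of height functions $h_t$, $0\leq t\leq1$, constant near $L$, such that $\bd D_j$ is a level curve of $h_j$ for $j=0,1$. A level curve survives any small change of the function, up to a small isotopy in $P$. We may therefore assume that every $h_t$ is admissible.

For each $t$, some level curve of $h_t$ bounds an $L$-disk. Distinct level curves of $h_t$ are disjoint, so by Lemma \ref{inner}(b) all such disks lie in one component $C_t$ of $\DD(S)$. Because level curves survive small changes, $C_t$ is locally constant in $t$. Hence $C_0=C_1$.
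\end{proof}

\section{The case of finite groups}

\begin{prop}\label{strong}
A manifold $M$ as in Section 3 has no strongly irreducible Heegaard splitting of genus $g>2$.
\end{prop}

\begin{proof}
Suppose it has one. A \textit{position} is an image $V_1\cup_SV_2$ of this splitting under an ambient isotopy, with the numbering of the sides carried along, such that $S$ is transverse to $L$. Its \textit{weight} is $|S\cap L|$. Two positions are \textit{equivalent} if they differ by an ambient isotopy preserving $L$.

Following \cite{BDS}, call an $L$-disk $D$ \textit{honest} if $\bd D$ is essential in $S$. If $D$ is dishonest, then $\bd D$ bounds a unique disk $d\subset S$, and $d$ meets $L$. The sphere $D\cup d$ bounds a ball in the handlebody containing $D$, so
\[ S_D=(S-d)\cup D \]
is a position of smaller weight. Its sides agree with those of $S$ along $S-d$.

We shall assign to each equivalence class of positions a label $\lambda(S)\in\{1,2\}$ such that $\lambda(S)=\lambda(D)$ for every $L$-disk $D$ for $S$, where
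\[ \lambda(D)=\begin{cases}
i & \text{if $D$ is honest and lies in $V_i$,}\\
\lambda(S_D) & \text{if $D$ is dishonest.}
\end{cases} \]
Assume that this has been done for all positions of smaller weight than $S$. Then $\lambda(D)$ is defined on the vertices of $\DD(S)$. By Proposition \ref{connected} it is enough to prove that $\lambda(D)=\lambda(E)$ whenever $D$ and $E$ are disjoint, for we can then take $\lambda(S)$ to be the common value.

If both disks are honest, they lie on the same side by strong irreducibility. If $D$ is dishonest and $E$ is honest, then $\bd E$ misses $d$. So $E$ is an honest disk for $S_D$, and $\lambda(D)=\lambda(S_D)=\lambda(E)$.

Now let both be dishonest, with boundaries bounding $d,e\subset S$. If $d$ and $e$ are disjoint, then $E$ is a dishonest disk for $S_D$, and $D$ is one for $S_E$. Since $(S_D)_E=(S_E)_D$, we get $\lambda(S_D)=\lambda(S_E)$. Otherwise we may assume that $d\subset e$. Then $\bd E$ bounds the disk $e'=(e-d)\cup D$ in $S_D$. If $e'$ meets $L$, then $E$ is a dishonest disk for $S_D$ with $(S_D)_E=S_E$, and again $\lambda(S_D)=\lambda(S_E)$.

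If $e'$ misses $L$, then the sphere $E\cup e'$ bounds a ball $B\subset M-L$. The connected surface $S-e$ misses $\bd B$, and we claim that it lies outside $B$. If not, $S_D$ lies in the interior of a slightly larger ball $B'\subset M-L$. An essential disk on either side of $S_D$ can be made to miss $\bd B'$ by innermost disk surgery, and it then lies in $B'$. So $S_D$ has honest disks on both sides, contrary to the inductive hypothesis. This proves the claim. Pushing $e'$ across $B$ now shows that $S_D$ and $S_E$ are equivalent. The construction of $\lambda$ is complete.

Any two positions are joined by an isotopy which is transverse to $L$ except at finitely many moments, at each of which a pair of intersection points appears or disappears. On the heavier side of such a moment a short arc of $L$ joins the two points. The surface $S$ and a small dishonest disk $D$ enclose this arc, and $S_D$ is equivalent to the position on the lighter side. So the label does not change, and all positions have the same label.

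On the other hand, for either value of $i$ we can shrink an essential disk in $V_i$ by an ambient isotopy until it misses $L$. This gives a position with label $i$, and we have a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{genus}]
Let $M$ be the manifold. By Lemma \ref{cg} its irreducible splittings are strongly irreducible, so by Proposition \ref{strong} we need only recall why $M$ has a fibration as in Section 3.

The group of the base orbifold is a quotient of $\pi_1(M)$, so it is finite, and the base has positive orbifold Euler characteristic \cite[Sections 2 and 3]{Sc2}. If the base is a sphere, it has at most three cone points, and \eqref{angles} holds once regular fibers are added to make three. Otherwise it is a projective plane with at most one cone point, and $M$ is the union of a solid torus and the twisted $I$-bundle over the Klein bottle. This bundle also fibers over a disk with two exceptional fibers of multiplicity $2$. The new fiber is not a meridian of the solid torus, since $\pi_1(M)$ is not $\ZZ_2*\ZZ_2$. So the new fibration extends over $M$, with base $S^2$ and multiplicities $2,2,\alpha$, and \eqref{angles} holds.
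\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
We first check Myers's observation that the index of $\im\varphi$ is the order of $G_\varphi$. Let $q_i:F_i\to G_\varphi$ be the quotient maps. Then $F_1\times F_2$ acts transitively on $G_\varphi$ by $(a,b)\cdot u=q_1(a)\,u\,q_2(b)^{-1}$. The pair $(\varphi_1(x),\varphi_2(y))$ fixes $1$ exactly when $xk_1=yk_2$ for some $k_i\in\ker\varphi_i$, that is, exactly when it lies in $\im\varphi$. This proves the observation.

Suppose the conjecture holds for finite fundamental groups, and let $\varphi$ have genus $g>2$ and image of finite index. By Lemma \ref{realize} it comes from a splitting of a manifold $M$, and $\pi_1(M)$ is finite. If the splitting were irreducible, then $M$ would be irreducible by Lemma \ref{haken}, hence Seifert fibered, contrary to Theorem \ref{genus}. So Lemma \ref{factor} gives an essential factorization.

Conversely, assume the algebraic condition. A prime manifold with finite fundamental group is irreducible, so a minimal genus splitting of it is irreducible. By Lemma \ref{factor} its genus is at most two, and Lemma \ref{two} applies.
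\end{proof}

\section{The case of arbitrary groups}

The remaining deduction follows \cite{My}. It uses the following published facts about a closed, orientable, irreducible 3-manifold $M$.
\begin{itemize}
\item[(i)] If $M$ is Seifert fibered and $\pi_1(M)$ is infinite, then $M$ is finitely covered by a circle bundle over an orientable surface of positive genus \cite{Sc2}. In particular $\ZZ\oplus\ZZ$ embeds in $\pi_1(M)$.
\item[(ii)] If $M=\mathbf{H}^3/\Gamma$ is hyperbolic, then $\Gamma\subset PSL(2,\mathbf{C})$ lifts isomorphically to $SL(2,\mathbf{C})$ (Thurston; see \cite[Proposition 3.1.1]{CS}).
\item[(iii)] If $\ZZ\oplus\ZZ$ embeds in $\pi_1(M)$, then $M$ contains an incompressible torus or is Seifert fibered \cite{Sc1,CJ,Ga}.
\item[(iv)] If $M$ is homotopy equivalent to a closed hyperbolic 3-manifold, then $M$ is hyperbolic \cite{GMT}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}]
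Assume the Geometrization Conjecture, and let $\varphi$ be a splitting homomorphism of genus $g>2$ for which (1) fails. By Lemmas \ref{realize}, \ref{factor}, and \ref{haken} it comes from an irreducible splitting of an irreducible manifold $M$ with $\pi_1(M)\cong G_\varphi$. If $M$ contains an incompressible torus, then (2a) holds. If $M$ is Seifert fibered, then $\pi_1(M)$ is infinite by Theorem \ref{genus}, and (2a) holds by (i). If $M$ is hyperbolic, then (2b) holds by (ii).

Conversely, assume the algebraic condition, and let $M$ be closed, orientable, and prime. Since $S^1\times S^2$ is Seifert fibered, we may take $M$ to be irreducible. A minimal genus splitting of $M$ is then irreducible, and by Lemma \ref{two} we may assume that its genus exceeds two. By Lemma \ref{factor} its splitting homomorphism fails (1), so it satisfies (2a) or (2b). In the first case (iii) finishes the proof.

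In the second case $\pi_1(M)$ is isomorphic to an infinite, discrete, torsion-free subgroup $\Gamma$ of $SL(2,\mathbf{C})$. Such a group acts freely and properly on $\mathbf{H}^3$, so $N=\mathbf{H}^3/\Gamma$ is an aspherical manifold. By the sphere theorem $M$ is aspherical too, so $M$ and $N$ are homotopy equivalent. Then $H_3(N)\neq0$, so $N$ is closed, and $M$ is hyperbolic by (iv).
\end{proof}

\end{document}
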